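\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sg}{\sqrt{-g}}

\begin{document}

\title{Local second laws of $f(R)$ gravity and asymmetry of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all local second laws of vacuum $f(R)$ gravity in the metric formalism. Such a law is a covariant current, built from any finite number of derivatives of the metric, whose divergence is non-negative on solutions. We use the full nonlinear equations and assume no symmetry. On expanding solutions, the friction of the scalaron gives exact laws for every $f$, and we prove that every law has the divergence of a current $s(\phi,\dot\phi)n^\mu$ carried by the scalaron. If expansion is not assumed, the only possible divergence is a constant multiple of $2f-Rf_{,R}$. A local arrow of time valid for all solutions therefore exists if and only if this function has one sign and is not identically zero. In particular, no model with a de Sitter point in the stable range $0<m<1$ has one. In no case can the entropy production depend on the Weyl tensor or the shear.
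\end{abstract}

\maketitle

\section{Introduction}

Supernova distances show that the cosmic expansion is speeding up \cite{Riess,Perlmutter}. One way to account for this without new matter is to take a nonlinear function $f(R)$ as the gravitational Lagrangian \cite{DFT}. The theory then has an extra degree of freedom, the scalaron $\phi$. Its homogeneous phase space is well understood. In particular, a de Sitter point is stable when $m=Rf_{,RR}/f_{,R}$ lies between $0$ and $1$ \cite{AGPT}.

Verma and Yadav \cite{VY,YV} proposed that the scalaron also supplies a classical arrow of time. They solved its Einstein frame equation in the absence of matter, for a homogeneous field, a quadratic potential and a constant Hubble rate, and found that it is damped by expansion. The same friction underlies the cosmological hysteresis of Sahni, Shtanov and Toporensky \cite{SST}, who also leave inhomogeneities aside. Exact monotone functions are known in homogeneous $f(R)$ cosmology \cite{ACU}.

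Less is known without symmetry. There are second laws for horizons \cite{JKM}, and a no-return theorem under energy and genericity conditions \cite{Tipler}. Entropy densities have been built from the Weyl tensor \cite{CET} and from the effective fluid of the scalar field \cite{FGM}, but with no general law of increase. Oltean et al.\ \cite{Oltean} showed that the classical arguments against monotone phase space functions fail in general relativity, which leaves open what such functions there are. Two rigorous results are closest to ours. Anderson and Torre \cite{AT} classified the generalized symmetries of the vacuum Einstein equations, which govern the currents with \emph{zero} divergence. Suryaatmadja and Mann \cite{SM} excluded a local entropy law on horizon cuts in five-dimensional Einstein--Gauss--Bonnet gravity.

In this paper we remove the homogeneity, the quadratic potential and the constant Hubble rate of Ref.~\cite{VY}, and find every local law of increase that the vacuum theory has. It is elementary that the currents in our list obey such laws. The new result is that the list is complete, at every order in derivatives. This gives a necessary and sufficient condition on $f$ for a local arrow of time. To our knowledge, no such classification was available for a metric theory of gravity in four dimensions.

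In section II we give the field equations and define the currents. Section III describes the free local data of a solution. In section IV we derive a constraint that short waves impose on any divergence. Sections V and VI find the possible entropy productions, first without and then with higher derivatives. The asymmetry of time is treated in section VII, and we conclude in section VIII.

\section{Field equations and local currents}

We set $8\pi G=1$ and use the signature $(-+++)$. The Jordan frame metric is $\hat g$, its scalar curvature is $R$, and the Lagrangian is $\frac12\sqrt{-\hat g}\,f(R)$. Throughout, $R$ ranges over an open interval on which $f$ is real analytic and
\begin{equation}
F\equiv f_{,R}>0,\qquad f_{,RR}\neq0 .\label{hyp}
\end{equation}
The Einstein frame variables are \cite{DFT}
\begin{equation}
g_{\mu\nu}=F\hat g_{\mu\nu},\qquad \phi=\sqrt{\tfrac32}\,\ln F,\qquad
V=\frac{RF-f}{2F^2},\qquad V'\equiv\frac{dV}{d\phi}=\frac{2f-RF}{\sqrt6\,F^2}.\label{frame}
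\end{equation}
Write $X=\nabla^\mu\phi\nabla_\mu\phi$, and let $\mathcal R_{\mu\nu}$ be the Ricci tensor of $g$. The Lagrangian and the field equations become
\begin{equation}
\mathcal L=\sg\left(\tfrac12\mathcal R-\tfrac12X-V\right),\qquad
\mathcal R_{\mu\nu}=\nabla_\mu\phi\nabla_\nu\phi+Vg_{\mu\nu},\qquad \Box\phi=V'.\label{eom}
\end{equation}
We write $u=(g,\phi)$, and $E$ for the Euler--Lagrange expression of $\mathcal L$.

Where $X<0$, let $n^\mu$ be the future unit normal to the level sets of $\phi$. Put $y=\dot\phi=n^\mu\nabla_\mu\phi$ and $\theta=\nabla_\mu n^\mu$. Then $\nabla^\mu\phi=-yn^\mu$, and the scalaron equation takes its fluid form \cite{Madsen}
\begin{equation}
\dot y+\theta y+V'=0,\qquad \dot y=n^\mu n^\nu\nabla_\mu\nabla_\nu\phi .\label{fluid}
\end{equation}
We consider three classes of local solutions.
\begin{enumerate}
\item[(1)] The class $\mathcal A$ consists of all solutions.
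\item[(2)] The class $\mathcal T$ consists of those with $X<0$ and a fixed sign of $y$.
\item[(3)] The class $\mathcal E$ consists of the expanding solutions in $\mathcal T$, those with $\theta>\theta_0(\phi,y)$.
\end{enumerate}
Here $\theta_0$ is any given smooth function. Expansion in the Einstein frame corresponds to $\theta_0=0$, and expansion in the Jordan frame to $\theta_0=\sqrt{3/2}\,y$.

A \emph{local quantity of order at most $j$} is a smooth function of the $j$-jet of a solution in the class, that is, of $u$ and its partial derivatives up to order $j$ at a point. It is \emph{covariant} if it transforms as a tensor under coordinate changes that preserve orientation and time orientation. A \emph{current} is a covariant local vector $J^\mu$ of any finite order, and its \emph{production} is
\begin{equation}
\sigma=\nabla_\mu J^\mu .
\end{equation}
A current is a \emph{local second law} on a class if $\sigma\ge0$ on all solutions in that class. It is \emph{nontrivial} if $\sigma\not\equiv0$. By Stokes' theorem, $\sigma\ge0$ means that the flux through a spacelike hypersurface never decreases when a compact part of it is pushed to the future.

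We do not require $J^\mu$ to be timelike, polynomial or analytic. On $\mathcal T$ and $\mathcal E$ it may be singular at the boundary of the class. The definition does not depend on the frame, because \eqref{frame} is a local invertible change of variables on solutions, and $\sg\,J^\mu$ is a vector density in either frame.

\section{Local degrees of freedom}

\subsection{Jets of solutions}

We work in oriented charts whose slices $x^0=\text{const}$ are spacelike, with $x^0$ increasing to the future. Their future unit normal is $\nu^\mu$. Let $L$ be the linearization of $E$, and write $\xi^2=g^{\mu\nu}\xi_\mu\xi_\nu$. The principal symbol of $L$ is $L_2=-\sg\,(\frac14\mathsf L\oplus\xi^2)$, where
\begin{equation}
h\cdot\mathsf L(\xi)h=\xi^2h_{\mu\nu}h^{\mu\nu}-2\,\xi^\mu h_{\mu\nu}\,\xi_\rho h^{\rho\nu}+2h^\rho{}_\rho\,\xi^\mu\xi^\nu h_{\mu\nu}-\xi^2(h^\rho{}_\rho)^2 .\label{FP}
\end{equation}

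Freeze $g$ at a point. Let $\G_j$ be the space of homogeneous polynomials of degree $j$ in $x$ that solve the flat linearized Einstein equation and the flat wave equation. It contains the \emph{gauge directions} $(\partial_{(\mu}Y_{\nu)},0)$. It also contains the \emph{waves}
\begin{equation}
z^{\,j}_A(\xi)=\frac{(\xi\cdot x)^j}{j!}\,\epsilon_A,\qquad \xi^2=0,\quad A=1,2,3 .
\end{equation}
Here $\epsilon_1,\epsilon_2$ are orthonormal trace-free tensors orthogonal to $\xi$ and $\nu$, and $\epsilon_3=(0,1)$ is the scalar polarization.

The following facts are essentially standard (see Refs.~\cite{Penrose,AT} for pure gravity). We prove them in the form that we need.

\begin{lemma}\label{jets}
Let $j\ge1$.
\begin{enumerate}
\item[(a)] The $j$-jets of solutions that extend a given $(j-1)$-jet of a solution form an affine space modelled on $\G_j$.
\item[(b)] For every vector $v\neq0$, the map $v^\mu\partial_\mu:\G_{j+1}\to\G_j$ is onto.
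\item[(c)] Waves and gauge directions span $\G_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z(\xi)$ be a polynomial with $\mathsf Lz=0$, either on $\mathbb R^4$ or on a hyperplane through the origin. We claim that $z_{\mu\nu}=\xi_{(\mu}Y_{\nu)}$ there, with $Y$ polynomial. On the dense set $\xi^2\neq0$, the equation
\[
\xi^2z_{\mu\nu}=2\xi_{(\mu}z_{\nu)\rho}\xi^\rho-\xi_\mu\xi_\nu z^\rho{}_\rho
\]
gives this form with $Y$ rational. For any constant vector $t$,
\[
(t\cdot\xi)^2\,Y=2(t\cdot\xi)\,z(t,\cdot)-z(t,t)\,\xi .
\]
Two choices of $t$ give coprime denominators, and the claim follows.

Polynomials in $\xi$ and in $x$ of equal degree are dual under $\xi\mapsto\partial$. The claim on $\mathbb R^4$ therefore says that the image of $\mathsf L(\partial)$ consists of all divergence-free polynomial tensors. In the same way, the flat wave operator is onto.

(a) All $1$-jets are allowed. Let $j\ge2$, and suppose that $E=O(|x|^{j-2})$. By the contracted Bianchi identity, the term of degree $j-2$ in the metric equation is divergence-free. So the term of degree $j-2$ in $E$ can be removed by a correction of degree $j$, which is unique up to $\G_j$. The dimension of $\G_j$ does not depend on $g$. Thus \eqref{eom} is formally integrable. An analytic, formally integrable system has a local analytic solution through each of its finite jets \cite{Goldschmidt}.

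(b) By duality, we must show that $(v\cdot\xi)\,a=\mathsf Lz$ implies $a=\mathsf Lz'$ for some polynomial $z'$. The claim on the hyperplane $v\cdot\xi=0$ gives $z_{\mu\nu}=\xi_{(\mu}Y_{\nu)}+(v\cdot\xi)z'_{\mu\nu}$, and then $a=\mathsf Lz'$. The scalar part follows from the irreducibility of $\xi^2$.

(c) A polynomial that vanishes on the real null cone is divisible by $\xi^2$. By duality, scalar waves span the scalar part of $\G_j$. The metric part is pure gauge for $j=1$.

For $j\ge2$, the $(j-2)$th derivative of the linearized Weyl spinor is totally symmetric in $j+2$ unprimed and $j-2$ primed indices \cite{Penrose}. The tensor waves with $\xi=o\bar o$ give all complex multiples of $o^{\,j+2}\bar o^{\,j-2}$, and these span such spinors. After subtracting waves, the linearized Riemann tensor vanishes, so the remainder is pure gauge.
\end{proof}

We call the part of the affine space in (a) that lies in the chosen class a \emph{$j$-fibre}. All fibres are open and convex. For $j\ge2$ they are whole affine spaces, with one exception: the $2$-fibres of $\mathcal E$ are the half-spaces $\theta>\theta_0$. By \eqref{fluid}, $\theta$ is constant along the metric part of $\G_2$, while
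\begin{equation}
d\theta\big(z^{\,2}_3(\xi)\big)=-(n\cdot\xi)^2/y\neq0 .\label{dtheta}
\end{equation}

A covariant quantity of order at most $j$, with $j\ge1$, is constant along the gauge directions of $\G_j$. Indeed, these come from coordinate changes $x\mapsto x+Y(x)$ with $Y$ homogeneous of degree $j+1$. By (c), such a quantity has order at most $j-1$ as soon as it is constant along all waves in $\G_j$.

\subsection{Transport along light rays}

Let $D_\mu$ be the total derivative. The derivative along null geodesics is
\begin{equation}
\D=2\xi^\mu D_\mu-(D_\mu g^{\nu\rho})\,\xi_\nu\xi_\rho\frac{\partial}{\partial\xi_\mu}.
\end{equation}
Since $\D\xi^2=0$, it acts on smooth functions $q$ of a finite jet and a nonzero null covector $\xi$. We allow $(g,\xi)$ to be restricted to an open set $U$ that is conic in $\xi$. The function $q$ need not be covariant.

If $q$ has order at most $i$, then $\D q$ is affine on the $(i+1)$-fibres. For $i\ge1$ its linear part is
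\begin{equation}
z\longmapsto 2\,dq(\xi^\mu\partial_\mu z),\qquad z\in\G_{i+1},\label{lin}
\end{equation}
where $dq$ is the differential along the $i$-fibre. This vanishes on the waves $z^{\,i+1}_A(\xi)$ that have the same covector $\xi$.

\begin{lemma}\label{rays}
(a) If $\D q$ has order at most $j$, with $j\ge1$, then $q$ has order at most $j-1$.

(b) If $\D q=0$ and $q$ is homogeneous of nonzero degree in $\xi$, then $q=0$.
\end{lemma}

\begin{proof}
(a) Suppose that $q$ has order at most $i$, with $i\ge j$. Then \eqref{lin} vanishes. Lemma \ref{jets}(b) gives $dq=0$ on $\G_i$, so $q$ has order at most $i-1$. Repeat this step.

(b) By (a), $q$ has order zero. So $\D q$ is a linear function of the first derivatives of $u$, and it vanishes for all their values. Take $\partial_\mu\phi=0$ and $\partial_\mu g^{\nu\rho}=\xi_\mu t^\nu t^\rho$, with $t\cdot\xi=1$. This gives $\xi_\mu\,\partial q/\partial\xi_\mu=0$, and Euler's relation gives $q=0$.
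\end{proof}

\section{Dynamics of short waves}

In this section $J^\mu$ is any current on one of the three classes, and $\sigma$ has order at most $k$, with $k\ge1$. No sign is assumed. The difficulty is that the order of $J^\mu$ may be much larger than $k$.

\subsection{Characteristic of a current}

We first put $\sigma=\nabla_\mu J^\mu$ in characteristic form, as is usual for conservation laws \cite{Olver}. We need to do this covariantly.

A covariant quantity is a Lorentz-equivariant function of the Taylor coefficients $u_j$ of $u$ in normal coordinates. For $j\ge2$, split the linear space of these coefficients into its intersection with $\G_j$ and a Lorentz-invariant complement $\mathcal C_j$. The flat principal part of $L$ is injective on $\mathcal C_j$. Apply an equivariant left inverse of it to the Taylor coefficient of $E$ of degree $j-2$, and call the result $c_j$.

Then $c_j$ is a covariant linear differential expression in $E$. It equals the $\mathcal C_j$ component of $u_j$ plus a function of lower coefficients, so it can replace that component as a coordinate. By Lemma \ref{jets}(a), the jets of solutions are exactly those with all $c_j=0$.

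We extend covariant quantities off shell by making them independent of the $c_j$. This does not raise their order. If a covariant off-shell quantity $Z$ vanishes on solutions, then
\begin{equation}
Z=\sum_jc_j\cdot\int_0^1\frac{\partial Z}{\partial c_j}(tc)\,dt ,\label{had}
\end{equation}
so $Z$ is a covariant linear differential expression in $E$. Apply this to $\sigma-\nabla_\mu J^\mu$ and integrate by parts. We obtain a covariant $Q=(Q_{\mu\nu},Q_\phi)$ such that, off shell,
\begin{equation}
\sg\,\sigma=Q\cdot E+\text{divergence}.\label{char}
\end{equation}

Let $P$ be the linearization of $Q$, and let a star denote the formal adjoint. Since $L^*=L$, the Euler--Lagrange expression of \eqref{char} is
\begin{equation}
\frac{\delta(\sg\,\sigma)}{\delta u}=LQ+P^*E .\label{first}
\end{equation}
Linearize again, in a direction $h$, and evaluate on solutions. This gives the operator identity
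\begin{equation}
M=LP+P^*L,\qquad Mh\equiv\delta_h\frac{\delta(\sg\,\sigma)}{\delta u}-(\delta_hL)Q .\label{second}
\end{equation}
The first term of $M$ has order at most $2k$ in $h$. Its symbol of that degree is $\sg$ times the Hessian of $\sigma$ in the $k$th derivatives. The second term has order at most two. Its symbol of degree two is $-\delta_QL_2$, because $E$ is quasilinear and $L_2$ depends only on $g$.

\subsection{Physical polarizations}

We use formal matrix symbols $p=p_d+p_{d-1}+\cdots$. Each $p_i$ is a smooth function of a finite jet of a solution and of $\xi$, positively homogeneous of degree $i$ in $\xi$. The pair $(g,\xi)$ lies in a small conic neighbourhood $U$ of a null pair, and $\xi$ need not be null. The product and the adjoint are the usual ones,
\begin{equation}
p\circ p'=\sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha p\;D^\alpha p',\qquad
p^*=\sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha D^\alpha p^\dagger .
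\end{equation}
Only finitely many terms occur in each degree, so no question of convergence arises. A symbol with an invertible leading term is invertible. We omit the sign $\circ$ between full symbols.

Such series are a standard tool in the symmetry approach to integrability \cite{MSS}. The reduction below is a formal version of the transport of polarization along rays \cite{Dencker}.

On $U$ choose an orthonormal frame $(\nu,b_1,b_2,b_3)$, of degree zero in $\xi$, with $b_3$ along the spatial part of $\xi$. Put $\varpi=\nu\cdot\xi\neq0$. A spatial symmetric tensor can be written, with symmetrized products, as
\[
h=h^{TT}+2(v_1b_1+v_2b_2)b_3+v_3\,b_3b_3+v_4\,(b_1b_1+b_2b_2),
\]
where $h^{TT}$ lies in the span of $\epsilon_1,\epsilon_2$. Equation \eqref{FP} gives
\begin{equation}
h\cdot\mathsf Lh=\xi^2|h^{TT}|^2-2\varpi^2(v_1^2+v_2^2)+4\varpi^2v_3v_4-2\xi^2v_4^2 .\label{split}
\end{equation}
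The quadratic form in $v_1,\dots,v_4$ is nondegenerate, also on the null cone.

Let $N$ be the $11\times4$ matrix whose columns are these four directions. Let $e$ be the $11\times3$ matrix with columns $(-g)^{-1/4}(2\epsilon_1,2\epsilon_2,\epsilon_3)$. By \eqref{split}, $A=N^*LN$ is invertible of degree two, and $B=N^*Le$ has degree at most one.

The gauge operator $KY=(2\nabla_{(\mu}Y_{\nu)},\,Y^\mu\nabla_\mu\phi)$ satisfies $LK=0$ on solutions. Put
\[
r=e-NA^{-1}B,\qquad T=(K\varpi^{-1},\,N,\,r).
\]
The tensors $\xi_{(\mu}Y_{\nu)}$ are complementary to the spatial ones, so $T$ is invertible. We find
\begin{equation}
T^*LT=\mathrm{diag}(0,A,\Delta),\qquad
\Delta=e^*Le-B^*A^{-1}B=-\xi^2\,\mathbb I_3+\Delta_1+\cdots .\label{diag}
\end{equation}

The term $\Delta_1$ has two properties.
\begin{enumerate}
\item[(1)] It is a Hermitian matrix plus a multiple of $\mathbb I_3$. This follows from $\Delta^*=\Delta$, since the leading term is scalar.
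\item[(2)] It does not mix the tensor block $A=1,2$ with the scalar block $A=3$.
\end{enumerate}
To see (2), note that $B^*A^{-1}B$ has degree at most zero. Also, derivatives of $h_{\mu\nu}$ enter the linearized scalaron equation only through $(\nabla^\mu h_{\mu\nu}-\frac12\nabla_\nu h^\rho{}_\rho)\nabla^\nu\phi$. The leading symbol of this expression vanishes on $\epsilon_1$ and $\epsilon_2$. The opposite block follows by taking adjoints.

\subsection{Transport equation}

For $k\ge2$ and null $\xi$, define the second derivatives of $\sigma$ along waves,
\begin{equation}
w_T=\sum_{A=1,2}d^2\sigma\big(z^{\,k}_A,z^{\,k}_A\big),\qquad w_S=d^2\sigma\big(z^{\,k}_3,z^{\,k}_3\big).
\end{equation}
They are homogeneous of degree $2k$ in $\xi$. They are also covariant. A change of frame rotates $\epsilon_1,\epsilon_2$ and adds terms $\xi_{(\mu}Y_{\nu)}$, and the latter give gauge directions.

\begin{proposition}\label{transport}
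If $k\ge2$, each of $w_T$ and $w_S$ has the form $\D q$ on the null cone in $U$. If $k=1$, the function $Q^{\mu\nu}\xi_\mu\xi_\nu$ has this form. In each case $q$ has finite order and is homogeneous of degree $2k-1$.
\end{proposition}

\begin{proof}
Multiply \eqref{second} by $T^*$ on the left and $T$ on the right, and take the last diagonal block. We get
\begin{equation}
W\equiv r^*Mr=\Delta p+p'\Delta ,\label{W}
\end{equation}
where $p$ is the last diagonal block of $T^{-1}PT$, and $p'=p^*$. The degree of $W$ is at most $2k$. From now on we use only \eqref{W}, and not the relation between $p$ and $p'$.

Let $p$ and $p'$ have degree at most $d$, with $d\ge2k-1$. The terms of degree $d+2$ give $p'_d=-p_d$. On the null cone, the terms of degree $d+1$ then give
\begin{equation}
i\,\D p_d+[\Delta_1,p_d]=W_{d+1}.\label{tr}
\end{equation}

Suppose that $d\ge2k$. The right side of \eqref{tr} vanishes, and property (1) gives $\D\,\mathrm{tr}(p_d^\dagger p_d)=0$. By Lemma \ref{rays}(b), $p_d$ vanishes on the cone. So $p_d=\xi^2a$ with $a$ smooth. The replacement
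\[
p\to p+a\Delta,\qquad p'\to p'-\Delta a
\]
preserves \eqref{W} and lowers both degrees.

After finitely many steps we reach $d=2k-1$. Take the trace of \eqref{tr} over the tensor block, and separately over the scalar block. By property (2), the commutator drops out of both. So both partial traces of $W_{2k}$ have the form $\D q$, and we may take real parts.

For $k\ge2$ these traces are $4w_T$ and $w_S$. For $k=1$, the covariant scalar $\sigma$ contains no derivative of the metric. The tensor block of $W_2$ is then that of $-e^T(\delta_QL_2)e$. Since $L_2e=0$ on the cone, this matrix equals
\[
-\delta_Q(e^TL_2e)=\delta_Q(\xi^2)\,\mathbb I_3=-Q^{\mu\nu}\xi_\mu\xi_\nu\,\mathbb I_3 .\qedhere
\]
\end{proof}

\section{Production without higher derivatives}

We now find all first-order scalars that are divergences of currents of any order. Again no sign is assumed.

\begin{proposition}\label{low}
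On any of the three classes, a production of order at most one has the form
\begin{equation}
\sigma=\nabla_\mu\big(\chi(\phi)\nabla^\mu\phi\big)=\chi'X+\chi V'\label{chi}
\end{equation}
for a smooth function $\chi$.
\end{proposition}

\begin{proof}
(1) \emph{Up to gauge, $Q_{\mu\nu}$ is proportional to $g_{\mu\nu}$.} Proposition \ref{transport} gives $Q^{\mu\nu}\xi_\mu\xi_\nu=\D q$ on each $U$, with $q$ of degree one. By Lemma \ref{rays}(b), $q$ is unique. The local solutions therefore patch to a covariant function on the whole future null cone.

Write $q=Y^\mu\xi_\mu+q^\perp$, where $q^\perp$ has no spherical harmonics with $l\le1$ on the sphere $\nu\cdot\xi=-1$. Since $\D(Y^\mu\xi_\mu)=2\xi^\mu\xi^\nu\nabla_\mu Y_\nu$, the function $\D q^\perp$ is a quadratic form in $\xi$.

Suppose that $q^\perp$ has order at most $j$, with $j\ge1$. Fix a future null covector $\zeta$, and put $a(\xi)=dq^\perp(z^{\,j}_A(\zeta))$. Applying \eqref{lin} to $z^{\,j+1}_A(\zeta)$ shows that $(\xi\cdot\zeta)\,a(\xi)$ is a quadratic form.

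Take a stereographic coordinate $t\in\mathbb C$ with $\zeta$ at $t=0$. Scale $\xi$ so that the linear forms are spanned by $1,t,\bar t,t\bar t$. Then $\xi\cdot\zeta$ is a multiple of $t\bar t$, and $t\bar t\,a$ is a polynomial of degree at most two in each of $t$ and $\bar t$. Since $a$ is smooth, its Taylor series at $t=0$ shows that this polynomial is divisible by $t\bar t$. So $a$ is a linear form. It has no harmonics with $l\le1$, hence $a=0$.

Also, $q^\perp$ is invariant under coordinate changes with unit Jacobian matrix at the point, so it is constant along gauge directions. Its order thus drops to $j-1$, and by induction to zero. It is then invariant under the rotations that fix $\nu$, and so it vanishes. Hence $q=Y^\mu\xi_\mu$ with $Y$ covariant. On solutions we obtain
\begin{equation}
Q=KY+(\lambda g_{\mu\nu},-\chi),\label{Qform}
\end{equation}
where $\lambda$ and $\chi$ are covariant scalars of finite order.

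(2) \emph{$\lambda$ is constant and $\chi=\chi(\phi)$.} Insert \eqref{Qform} in \eqref{first}, on solutions. The metric component of the left side has order at most one. Under $\delta g_{\mu\nu}=\lambda g_{\mu\nu}$ we have $\delta\mathcal R_{\mu\nu}=-\nabla_\mu\nabla_\nu\lambda-\frac12g_{\mu\nu}\Box\lambda$. Using $LK=0$, we see that the trace-free part of
\[
\nabla_\mu\nabla_\nu\lambda-2\nabla_{(\mu}\phi\,\nabla_{\nu)}\chi
\]
has order at most one.

Choose $j\ge1$ such that $\lambda$ has order at most $j-1$ and $\chi$ has order at most $j$. Differentiating along $z^{\,j+1}_A(\zeta)$ gives
\[
\zeta_\mu\zeta_\nu\,d\lambda(z^{\,j-1}_A)=\Big(2\zeta_{(\mu}\nabla_{\nu)}\phi-\tfrac12g_{\mu\nu}\,\zeta\cdot\nabla\phi\Big)\,d\chi(z^{\,j}_A).
\]
Contraction with $\zeta^\nu$ gives $(\zeta\cdot\nabla\phi)\,d\chi(z^{\,j}_A)=0$. By continuity $d\chi(z^{\,j}_A)=0$, and then $d\lambda(z^{\,j-1}_A)=0$. For $j\ge2$ both orders drop by one. For $j=1$ we find $\chi=\chi(\phi)$ and $d\lambda/d\phi=0$.

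(3) \emph{The production.} Off shell, $KY\cdot E$ is a divergence, by the Bianchi identity. By \eqref{had}, the two sides of \eqref{Qform} differ by $\Gamma E$, for some differential operator $\Gamma$. The variation of $\mathcal L$ along $(\lambda g,-\chi)$ is $\lambda\mathcal L+\sg\,(\chi'X+\chi V'-\lambda V)$. So \eqref{char} becomes
\begin{equation}
\sg\,\tau=\lambda\mathcal L+E\cdot\Gamma E+\text{divergence},\qquad \tau\equiv\sigma-\chi'X-\chi V'+\lambda V .\label{tau}
\end{equation}
The Euler--Lagrange expression of the right side vanishes on solutions. Where $X\neq0$, covariance makes $\tau$ locally a function of $\phi$ and $X$. Variation of the metric then gives
\[
\tau\,g^{\mu\nu}=2\tau_{,X}\nabla^\mu\phi\nabla^\nu\phi .
\]
The right side has rank at most one, so $\tau=0$. By continuity this holds for all $1$-jets in the class.

(4) \emph{$\lambda=0$.} With $\tau=0$, the second variation of \eqref{tau} on solutions is $\lambda L+L(\Gamma+\Gamma^*)L=0$. By \eqref{diag}, this gives $\Delta(\lambda+\gamma\Delta)=0$ for some symbol $\gamma$. The leading term $-\xi^2$ of $\Delta$ is nonzero on a dense set, so $\gamma\Delta=-\lambda$. The leading term of $\gamma\Delta$ vanishes on the null cone. Hence $\lambda=0$, and \eqref{chi} follows.
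\end{proof}

\section{Production with higher derivatives}

Many divergences contain higher derivatives. We now show that a lower bound removes all such dependence, except for one term linear in $\theta$.

\begin{proposition}\label{high}
Suppose that $\sigma$ is bounded below for each fixed $1$-jet. On $\mathcal A$ and $\mathcal T$ it has order at most one. On $\mathcal E$ it has the form $\alpha(\phi,y)+\beta(\phi,y)\,\theta$, with $\alpha$ and $\beta$ smooth.
\end{proposition}

\begin{proof}
Let $\sigma$ have order at most $k$, with $k\ge2$. Let $w$ stand for $w_T$ or $w_S$. By Proposition \ref{transport}, Lemma \ref{rays}(a) and \eqref{lin}, $w$ has the following property.
\begin{itemize}
\item[$(\ast)$] If $w$ has order at most $j$, with $j\ge1$, then it is affine on the $j$-fibres. For $j\ge2$ it is also constant along the waves $z^{\,j}_A(\xi)$ with the same $\xi$.
\end{itemize}

(1) \emph{$w\ge0$.} Restrict $\sigma$ to a plane with directions $z^{\,k}_1(\xi)$ and $z^{\,k}_2(\xi)$. The whole plane lies in the $k$-fibre. The Laplacian of $\sigma$ on it is $w_T$, which is constant there by $(\ast)$. The mean of $\sigma$ over a circle of radius $\varrho$ is its central value plus $w_T\varrho^2/4$. The lower bound gives $w_T\ge0$.

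In the direction $z^{\,k}_3(\xi)$, the fibre contains at least a half-line. On it, $\sigma$ has the constant second derivative $w_S$. So $w_S\ge0$ as well.

(2) \emph{$w$ has order at most one.} A non-negative affine function on a whole affine space is constant. So $(\ast)$ lowers the order of $w$ step by step. The only exceptional step is a $2$-fibre of $\mathcal E$. On that half-space, non-negativity makes the linear part of $w$ a multiple of $d\theta$. This linear part vanishes on $z^{\,2}_3(\xi)$, so the multiple is zero by \eqref{dtheta}.

(3) \emph{$w=0$.} By $(\ast)$ and covariance, in an orthonormal frame $w=w(\phi,v,\xi)$ is affine in $v=\nabla\phi$. Let $\Lambda$ be a boost with $\Lambda\xi=b\,\xi$ and $b>1$. Covariance and homogeneity give
\[
b^{2k}\,w(\phi,\Lambda v,\xi)=w(\phi,v,\xi).
\]
On affine functions of $v$, the boost has only the eigenvalues $1$ and $b^{\pm1}$. Since $2k\ge4$, we get $w=0$.

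(4) \emph{The order of $\sigma$ drops.} On each tensor plane, $\sigma$ is now harmonic and bounded below, so it is constant by Liouville's theorem. Along each scalar wave it is affine, so it is constant whenever the whole line lies in the fibre. By Lemma \ref{jets}(c), $\sigma$ has order at most $k-1$, unless the class is $\mathcal E$ and $k=2$. We repeat the argument with the smaller $k$. This proves the statement for $\mathcal A$ and $\mathcal T$.

(5) \emph{The class $\mathcal E$ with $k=2$.} Here $\sigma$ is constant along the metric part of $\G_2$. It is a function on a half-space in the nine-dimensional scalar part. Choose a basis of nine scalar waves. In the corresponding coordinates $\sigma$ is affine in each variable, so it is a polynomial.

Suppose that its degree is $d\ge1$, and let $\sigma_d$ be its leading part. Then $\sigma_d$ is affine in each variable. The lower bound gives $\sigma_d\ge0$ where the linear form $d\theta$ is positive.

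If $d$ were even, $\sigma_d$ would be non-negative everywhere. It would then be independent of each variable, which is impossible. So $d$ is odd, $\sigma_d$ vanishes on $d\theta=0$, and $d\theta$ divides $\sigma_d$. By \eqref{dtheta}, $d\theta$ contains all nine variables. The quotient therefore contains none, and $d=1$.

Thus $\sigma=\alpha+\beta\theta$. The coefficients are smooth covariant scalars of order at most one, so they are functions of $\phi$ and $y$.
\end{proof}

\section{Asymmetry of time}

For any smooth function $s(\phi,y)$, equation \eqref{fluid} gives
\begin{equation}
\nabla_\mu(s\,n^\mu)=(s-ys_{,y})\,\theta+ys_{,\phi}-V's_{,y}.\label{sn}
\end{equation}
We can now state the main result. Currents with the same production differ by a conserved current, and we regard them as the same law.

\begin{theorem}
Let $f$ be real analytic and satisfy \eqref{hyp}. The local second laws of vacuum $f(R)$ gravity, of any finite order, are exactly the following.
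\begin{enumerate}
\item[(i)] On the expanding class $\mathcal E$, they are $J^\mu=s(\phi,y)\,n^\mu$, where
\begin{equation}
s-ys_{,y}\ge0,\qquad (s-ys_{,y})\,\theta_0+ys_{,\phi}-V's_{,y}\ge0 .\label{condE}
\end{equation}
\item[(ii)] On the class $\mathcal T$, they are $J^\mu=\chi(\phi)\nabla^\mu\phi$, where $\chi'\le0$ and $\chi V'\ge0$.
\item[(iii)] On the class $\mathcal A$ of all solutions, they are $J^\mu=c\,\nabla^\mu\phi$, where $c$ is a constant and $c\,(2f-RF)\ge0$.
\end{enumerate}
In particular, a nontrivial local second law holds on all solutions if and only if $2f-RF$ does not change sign and is not identically zero.
\end{theorem}

\begin{proof}
On $\mathcal A$ and $\mathcal T$, Propositions \ref{high} and \ref{low} give $\sigma=\chi'X+\chi V'$. At fixed $\phi$, the value of $X$ is arbitrary on $\mathcal A$, and is an arbitrary negative number on $\mathcal T$. With \eqref{frame}, this gives (iii) and (ii), in both directions.

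On $\mathcal E$, Proposition \ref{high} gives $\sigma=\alpha+\beta\theta$. Put $s_0=-y\int\beta\,y^{-2}dy$, so that $s_0-ys_{0,y}=\beta$. By \eqref{sn}, the production of $J^\mu-s_0n^\mu$ has order at most one. By Proposition \ref{low}, it is the production of $\chi\nabla^\mu\phi=-\chi y\,n^\mu$. Hence $\sigma=\nabla_\mu(s\,n^\mu)$ with $s=s_0-\chi y$.

By Lemma \ref{jets}(a) and \eqref{dtheta}, $\theta$ takes every value above $\theta_0$ at fixed $(\phi,y)$. So \eqref{sn} is non-negative on $\mathcal E$ exactly when \eqref{condE} holds.
\end{proof}

We discuss the three cases in turn.

\subsection{Case (i): expanding solutions}

Take $\theta_0=0$. The scalaron energy density $\rho=\frac12y^2+V$ obeys $\dot\rho=-\theta y^2$, by \eqref{fluid}. For any smooth, positive, non-increasing function $\Phi$, the choice $s=\Phi(\rho)$ gives
\begin{equation}
\sigma=\big(\Phi-y^2\Phi_{,\rho}\big)\,\theta>0 .
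\end{equation}
So every model has strict laws wherever the scalaron has an expanding rest frame. The damping found in Ref.~\cite{VY} corresponds to a homogeneous field with $\theta=3H$ constant and $V$ quadratic.

The theorem shows that this mechanism is the only local one. The conditions \eqref{condE} say that $a^3s(\phi,\dot\phi)$ is non-decreasing under $\ddot\phi+3H\dot\phi+V'=0$, for every $H=\dot a/a>0$. Every such function gives an exact law without symmetry, and every exact law comes from such a function. The production can contain no shear, no Weyl curvature and no higher derivatives.

\subsection{Case (ii): timelike gradient}

Now let the sign of $\theta$ be free. Suppose that $V$ has a well, with $V'<0$ on $(\phi_1,\phi_*)$ and $V'>0$ on $(\phi_*,\phi_2)$. Then $\chi\le0$ to the left of $\phi_*$ and $\chi\ge0$ to the right, while $\chi'\le0$. So $\chi=0$ on $(\phi_1,\phi_2)$, and every law has zero production throughout the well.

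An example is $f=R+\alpha R^2$, with $\alpha>0$, on $R>-1/(2\alpha)$. Here $2f-RF=R$, so the well is the whole range and there is no nontrivial law. In contrast, $f=\gamma R^2$ has $V'=0$, and $\chi=-\phi$ gives the strict law $\sigma=y^2$.

\subsection{Case (iii): all solutions}

In the Jordan frame, the only candidate is a multiple of $\hat\nabla^\mu F$. Its production is given by the trace equation
\begin{equation}
3\,\hat\Box F=2f-RF .
\end{equation}
This decides the question for the standard models.
\begin{enumerate}
\item[(1)] For $f=R^n$ on $R>0$, with $n>0$ and $n\neq1$, we have $2f-RF=(2-n)R^n$. A nontrivial law exists exactly when $n\neq2$. The form $\gamma R^2$, used in Ref.~\cite{VY} for the accelerated phase, has none.
\item[(2)] At a de Sitter point, $2f=RF$ and $d(2f-RF)/dR=F(1-m)$. If $m\neq1$, the sign changes there. So no model with a de Sitter point in the stable range $0<m<1$ has a nontrivial law on all solutions.
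\end{enumerate}

If $2f-RF$ has no zero, the flux of $\hat\nabla^\mu F$ is strictly monotone along every foliation by compact Cauchy surfaces. The flux is odd under time reversal, so this agrees with the reversibility of the field equations. It vanishes at most once along the foliation, and its magnitude grows away from that moment. This is the behaviour of the dilatational momentum in the gravitational $N$-body arrow of time \cite{BKM}.

\section{Conclusion}

We have classified the local second laws of vacuum $f(R)$ gravity, with no symmetry and no bound on the number of derivatives. On expanding solutions, the friction of the scalaron gives an exact arrow of time in every model, and it accounts for every local law. Without expansion, an arrow valid for all solutions exists exactly when $2f-RF$ has one sign and is not identically zero. In models with a de Sitter point in the stable range, a local arrow must therefore rest on a restriction of the solutions, such as expansion.

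The proof uses only a lower bound on $\sigma$. Any production not of the form \eqref{chi}, or \eqref{sn} on $\mathcal E$, is thus unbounded below at some fixed value of $(\phi,\nabla\phi)$. The laws that we have found use only the scalaron equation, so they remain valid in the presence of radiation or other trace-free matter.

The completeness of the list is proved in vacuum, for smooth currents of finite order. It does not cover currents that contain matter variables, nonlocal functionals, horizon laws, or quantities that increase only along one preferred slicing or only near homogeneous solutions. Dust supplies a second rest frame and is the natural next case.

\end{document}
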